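\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\WW}{\mathbb W}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
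\DeclareMathOperator{\Cov}{Cov}

\title{Homogenization for Inertial Particles in Gaussian Flows\\ under the Taylor--Kubo Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a particle with inertia, driven by Stokes drag in a time dependent Gaussian velocity field and by molecular diffusion. For reversible Ornstein--Uhlenbeck fields we prove that the centered and diffusively rescaled position converges to a nondegenerate Brownian motion whenever the time correlation of the field is integrable. This is the Taylor--Kubo condition, and we show that no slower decay suffices. The field may have infinitely many modes and may be periodic or homogeneous in the whole space. It needs neither a spectral gap, nor incompressibility, nor smooth realizations. Passive tracers are included. We also show that the effective diffusivity is continuous in the Stokes number, down to zero mass, and under Galerkin truncation. The proof represents the averaged law of the particle through an independent percolation process on time intervals.
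\end{abstract}

\section{Introduction}\label{sec:intro}

The transport of small heavy particles by an irregular flow is a basic problem in the physics of clouds, aerosols and suspensions. In the simplest description the fluid acts through Stokes drag, molecular collisions are represented by white noise, and the fluid velocity $v$ is a prescribed random field. The position of the particle then solves
\begin{equation}\label{e:motion}
\tau\ddot x(t)=v(t,x(t))-\dot x(t)+\sigma\dot B(t).
\end{equation}
Here $\tau$ is the Stokes number, $\sigma$ is the strength of the molecular noise, and $B$ is a standard Brownian motion in $\R^d$, independent of $v$. In the model of Sigurgeirsson and Stuart \cite{SS} the stream function is an infinite dimensional Ornstein--Uhlenbeck (OU) process on the two dimensional torus, forced by a space--time white noise $\zeta$:
\begin{equation}\label{e:SS}
v=\nabla^\perp\phi,\qquad \partial_t\phi=-A\phi+\sqrt Q\,\zeta .
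\end{equation}
The homogenization problem is to decide whether, for a suitable effective drift $V$, the process
\begin{equation}\label{e:resc}
x^\eps(t)=\eps\bigl(x(t/\eps^2)-Vt/\eps^2\bigr)
\end{equation}
converges to a Brownian motion.

For steady periodic flows this problem was treated in \cite{HP,PS}. Pavliotis, Stuart and Zygalakis \cite[Thm.~A.1]{PSZ} proved convergence for $\tau,\sigma>0$ and $v(t,x)=F(x)\mu(t)$, with $F$ smooth and periodic and $\mu$ a finite dimensional OU process. Their proof solves a hypoelliptic cell problem. They left the infinite dimensional model \eqref{e:SS} open, and asked about the role of the energy spectrum and of the regularity of the flow \cite[Sec.~6]{PSZ}.

Much more is known for passive tracers ($\tau=0$) in incompressible flows. Central limit theorems hold for OU fields with finitely many modes \cite{CX}, for Gaussian fields that decorrelate in finite time \cite{KP}, for Markovian fields with a spectral gap \cite{FK99}, and for some exponentially mixing non-Markovian fields \cite{Ch}. Fannjiang and Komorowski \cite{FK02} treated OU flows without a spectral gap. Their hypothesis, a finite temporal P\'eclet number, amounts to the \emph{Taylor--Kubo condition}
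\begin{equation}\label{e:TK}
\int_0^\infty r(t)\,dt<\infty,\qquad r(t):=\sup_x\E\,[v(t,x)\cdot v(0,x)].
\end{equation}
In these works incompressibility provides an explicit invariant measure for the field seen from the particle. Inertia destroys this structure, and so does compressibility. For tracers in compressible flows, a weak law of large numbers in periodic, rapidly decorrelating OU fields is proved in \cite{KPS}, and a stationary Lagrangian measure for steady flows with a large mean is constructed in \cite{KK}.

In this paper we prove that, for reversible OU fields, condition \eqref{e:TK} alone implies homogenization. The result holds in every dimension and for all $\tau\ge0$ and $\sigma>0$, and the effective diffusivity is positive definite. It contains the theorem of \cite{PSZ}, and for $\sigma>0$ it gives the homogenization theorem for \eqref{e:SS} that was asked for there. It also extends the criterion of \cite{FK02} to inertial particles and to compressible flows; as far as we know it is new even for $\tau=0$. Random shear flows show that \eqref{e:TK} is optimal as a condition on $r$.

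We use neither a cell problem nor an invariant measure. The field is a sum of independent pieces, each living on a bounded time interval. Since a piece is centered, Jensen's inequality bounds its averaged Girsanov density from below, uniformly in the path. This allows us to erase most pieces at random, at the price of tilting the noise on a few intervals. Under \eqref{e:TK} the remaining intervals leave gaps, in which the particle regenerates. The time between regenerations is integrable, but in general no better. The main work is to show, by comparing different time scales, that the centered displacement over this time nevertheless has finite variance.

Regeneration by cutting long range bonds at random appears in work of Berbee \cite{Be}. Clusters of overlapping time intervals were used to prove central limit theorems for polaron path measures by Mukherjee and Varadhan \cite{MV} and by Betz and Polzer \cite{BP}. Our construction is in the same spirit, although there the intervals come from expanding a positive pair interaction. We also use the splitting technique of \cite{AN,Nu} and the standard passage from regeneration to an invariance principle \cite{GW}.

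Section~\ref{sec:model} describes the model. Section~\ref{sec:result} states the results, and Section~\ref{sec:sharp} discusses their sharpness. Section~\ref{sec:concl} lists open questions. The theorems are proved in the two appendices.

\section{The Model}\label{sec:model}

The field $v:\R\times\R^d\to\R^d$ is jointly measurable, centered, Gaussian and stationary in time, with covariance
\[
\E\,[v(t,x)\otimes v(s,x')]=R(t-s,x,x').
\]
We call such a covariance \emph{admissible} if it is continuous and $R(t,x+z,x'+z)=R(t,x,x')$ for all $z\in\Z^d$. This covers both periodic and spatially homogeneous fields. We write $\|R\|=\sup_x\tr R(0,x,x)$.

A \emph{reversible OU field} is one whose covariance is admissible and has the form
\begin{equation}\label{e:OU}
R(t,x,x')=F(x)e^{-|t|A}F(x')^* .
\end{equation}
Here $A$ is a nonnegative, injective, self-adjoint operator on a separable Hilbert space, and $F(x)$ is a bounded operator from that space to $\R^d$, continuous in $x$. We work under a more general hypothesis, which involves no Markov property.

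\begin{assumption}\label{ass}
There are rates $\gamma_k>0$ and admissible covariances $R_k$ such that
\begin{equation}\label{e:ass}
R(t,x,x')=\sum_{k\ge0}e^{-\gamma_k|t|}R_k(t,x,x'),\qquad
\sum_{k\ge0}(1+\gamma_k^{-1})\|R_k\|<\infty .
\end{equation}
\end{assumption}

\begin{lemma}\label{lem:examples}
Assumption~\ref{ass} holds for
\begin{itemize}
\item[(a)] every reversible OU field that satisfies \eqref{e:TK};
\item[(b)] every field $F(x)\mu(t)$, where $F$ is continuous and periodic and $\mu$ is the stationary solution of $d\mu=-A\mu\,dt+\sqrt\Lambda\,dW$ in $\R^n$, with $A$ and $\Lambda$ positive definite.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $\gamma_k=2^{-k}$, $S_0=[1,\infty)$ and $S_k=[2^{-k},2^{1-k})$ for $k\ge1$. Let
\[
R_k(t,x,x')=F(x)e^{-|t|(A-\gamma_k)}\one_{S_k}(A)F(x')^*.
\]
These are continuous covariances, and they are $\Z^d$--invariant by uniqueness of the Laplace transform. We have $\|R_0\|\le r(0)$ and $\|R_k\|\le e^2r(2^k)$ for $k\ge1$. Since $r$ is nonincreasing, \eqref{e:TK} gives $\sum_k2^kr(2^k)<\infty$.

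(b) Let $\Sigma$ be the covariance of $\mu(0)$. For small $\gamma>0$ the matrices $A-\gamma$ and $\Lambda-2\gamma\Sigma$ are positive definite. The OU process with these coefficients again has stationary covariance $\Sigma$, so its correlation function is $e^{\gamma|t|}$ times that of $\mu$. Thus \eqref{e:ass} holds with one term.
\end{proof}

For example, suppose that $A$ and $Q$ in \eqref{e:SS} are Fourier multipliers with symbols $a_k>0$ and $q_k\ge0$. The assumption holds if
\begin{equation}\label{e:spectrum}
\sum_{k\ne0}|k|^2q_k\bigl(a_k^{-1}+a_k^{-2}\bigr)<\infty .
\end{equation}
When $\inf a_k>0$, this says only that the flow has finite mean energy. For a homogeneous field on $\R^d$ with covariance $\int e^{ik\cdot(x-x')-\gamma(k)|t|}\hat R(dk)$, condition \eqref{e:TK} reads $\int\gamma(k)^{-1}\tr\hat R(dk)<\infty$. For the power laws $\gamma(k)=|k|^{2\beta}$ and $\tr\hat R(dk)=|k|^{2-d-2\alpha}\one_{|k|\le1}\,dk$, with $\alpha<1$ and $\beta\ge0$, this is the range $\alpha+\beta<1$.

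Since $v$ may be rough, we solve \eqref{e:motion} in the weak sense. Let $y=\tau\dot x$ and $Z(t)=\int_0^tv(s,x(s))\,ds+\sigma B(t)$. Then
\begin{equation}\label{e:xy}
y(t)=e^{-t/\tau}y_0+\int_0^te^{-(t-s)/\tau}\,dZ(s),\qquad x(t)=x_0+y_0-y(t)+Z(t),
\end{equation}
with the convention $y\equiv0$ if $\tau=0$. We regard $Z$ as the canonical process, with filtration $(\cF_t)$, and \eqref{e:xy} as the definition of $x$ and $y$. Let $\WW$ be the law under which $Z/\sigma$ is a standard Brownian motion. For a field $b$ put
\begin{equation}\label{e:gir}
\cE_t(b)=\exp\Bigl(\frac1{\sigma^2}\int_0^tb(s,x(s))\cdot dZ(s)-\frac1{2\sigma^2}\int_0^t|b(s,x(s))|^2\,ds\Bigr).
\end{equation}
Lemma~\ref{lem:change} shows that $\cE_t(v)$ is a $\WW$--martingale for almost every $v$. It is therefore the density of a weak solution of \eqref{e:motion}. This solution is unique in law among those for which $|v(t,x(t))|^2$ is locally integrable \cite[Ch.~7]{LS}, and for smooth $v$ it is the classical one.

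We write $\PP$ and $\E$ for probability and expectation over the field alone. The \emph{averaged law} $P$ of the particle has density $\E\,\cE_t(v)$ on $\cF_t$. It depends on $v$ only through $R$. Indeed, $b\mapsto\cE_t(b)$ is continuous in probability on $L^2\bigl(ds\,\WW(x(s)\in dx)\bigr)$, and $R$ determines the law of $v$ in that space.

\section{Homogenization and the Effective Diffusivity}\label{sec:result}

\subsection{The homogenization result}

\begin{theorem}\label{thm:homog}
Let $d\ge1$, $\tau\ge0$ and $\sigma>0$. Let $v$ be a reversible OU field satisfying \eqref{e:TK} or, more generally, a field satisfying Assumption~\ref{ass}. There are a vector $V$ and a symmetric positive definite matrix $\cK$, depending only on $R$, $\tau$ and $\sigma$, such that the following hold under $P$ for all deterministic initial data.
\begin{itemize}
\item[(i)] $x(t)/t\to V$ almost surely.
\item[(ii)] The process \eqref{e:resc} converges weakly in $C([0,\infty);\R^d)$ to a Brownian motion with covariance matrix $2\cK$.
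\item[(iii)] There are $C,c>0$ such that, for all $t\ge1$ and $u\ge0$,
\[
P\Bigl(\sup_{s\le t}|x(s)-x_0-Vs|>u\sqrt t\Bigr)\le Ce^{-cu}.
\]
In particular all moments of $x^\eps(t)$ converge, and $\cK=\lim_{t\to\infty}\Cov(x(t))/(2t)$.
\end{itemize}
Statements (i) and (ii) remain true for random initial data whose joint law with $v$ is absolutely continuous with respect to some product measure $\pi\otimes\PP$.
\end{theorem}

\begin{remark}
The stationary initial law used in \cite{PSZ} has a density, and the centering condition imposed there says that $V=0$. By Lemma~\ref{lem:examples}(b), Theorem~\ref{thm:homog} therefore contains the convergence statement of \cite[Thm.~A.1]{PSZ}. In that setting $\cK$ must be the symmetric part of the matrix given by their cell problem. A formula valid in general is \eqref{e:K} below.
\end{remark}

\begin{remark}\label{rem:parity}
If $R(t,-x,-x')=R(t,x,x')$, then $-v(t,-x)$ has the law of $v(t,x)$, and hence $V=0$. This applies to \eqref{e:SS} when $A$ and $Q$ are Fourier multipliers.
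\end{remark}

\subsection{Properties of the effective diffusivity}

For $n\in\N\cup\{\infty\}$ let $v_n$ be the field obtained by keeping the terms $k<n$ in \eqref{e:ass}. Fix $\sigma>0$, and let $V(\tau,n)$ and $\cK(\tau,n)$ be the effective coefficients for $v_n$.

\begin{theorem}\label{thm:cont}
The functions $V(\tau,n)$ and $\cK(\tau,n)$ are jointly continuous on $[0,\infty)\times(\N\cup\{\infty\})$.
\end{theorem}

Thus homogenization commutes with the small mass limit. Under \eqref{e:spectrum} we may take one term of \eqref{e:ass} for each pair $\pm k$ of wave vectors. The effective diffusivity of \eqref{e:SS} is then the limit of those found in \cite{PSZ} for its Galerkin truncations.

\section{Sharpness of the Hypotheses}\label{sec:sharp}

For a homogeneous reversible OU field, $r(t)=\int e^{-\gamma t}m(d\gamma)$ with $m$ a finite measure on $(0,\infty)$. We show that every nonintegrable function of this form belongs to a flow in which homogenization fails. The examples are random shear flows, of the kind studied for passive tracers by Avellaneda and Majda \cite{AM}.

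\begin{prop}\label{prop:sharp}
Let $m$ be a finite measure on $(0,\infty)$ with $\int\gamma^{-1}m(d\gamma)=\infty$, and let $k(\gamma)$ be a measurable real function with $k(\gamma)^2\le\gamma$. Let $d\ge2$ and
\[
R(t,x,x')=e_1\otimes e_1\int e^{-\gamma|t|}\cos\bigl(k(\gamma)(x_2-x_2')\bigr)\,m(d\gamma).
\]
Then for all $\tau\ge0$ and $\sigma>0$, and every deterministic function $a(t)$, we have $|x_1(t)-a(t)|/\sqrt t\to\infty$ in probability. The same holds for $d=1$ with $k=0$.
\end{prop}

\begin{proof}
The component $x_2$ moves freely and is independent of $v$ and $B_1$. Put $\varphi(s)=1-e^{-s/\tau}$, with $\varphi=1$ if $\tau=0$. By \eqref{e:xy}, given $x_2$, the variable $x_1(t)$ is Gaussian with variance at least $\int\Sigma_t(\gamma)\,m(d\gamma)$, where
\[
\Sigma_t(\gamma)=\int_0^t\!\!\int_0^t\varphi(t-s)\varphi(t-s')e^{-\gamma|s-s'|}\cos\bigl(k(\gamma)(x_2(s)-x_2(s'))\bigr)\,ds\,ds'\ge0 .
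\]
Up to an exponentially decaying transient, $x_2$ has stationary ergodic centered Gaussian increments, with variance at most $\sigma^2s$ over a time $s$. By the ergodic theorem, for each $\gamma$, almost surely
\[
\lim_{t\to\infty}\frac{\Sigma_t(\gamma)}t\ge2\int_0^\infty e^{-\gamma s-\sigma^2k(\gamma)^2s/2}\,ds\ge\frac4{(2+\sigma^2)\gamma}.
\]
By Fubini's theorem and Fatou's lemma, the conditional variance of $x_1(t)/\sqrt t$ tends to infinity almost surely.
\end{proof}

Within this family, then, \eqref{e:TK} is necessary and sufficient. We do not claim that it is necessary for each individual field, since spatial decorrelation can also produce diffusion.

\begin{remark}
Theorem~\ref{thm:homog} is false for $\sigma=0$. Take $v=\mu(t)\sin(2\pi x_2)e_1$, where $\mu$ has covariance $e^{-|t|}$, and start the particle at rest. Then $x_2$ is constant. The diffusivity is $\sin^2(2\pi x_2(0))\,e_1\otimes e_1$, which is degenerate and depends on the starting point.
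\end{remark}

\section{Conclusions}\label{sec:concl}

In the presence of molecular noise, an integrable time correlation makes the motion in a reversible OU flow diffusive. Inertia, compressibility and the spatial regularity of the flow do not affect this criterion. The following questions are not settled here.
\begin{itemize}
\item The case $\sigma=0$ for smooth fields with a nondegenerate one point covariance. Our lower bound on Girsanov densities uses the molecular noise.
\item Gaussian fields whose correlations are integrable in time but which lack the structure \eqref{e:ass}. We use that structure only to obtain the decomposition in Lemma~\ref{lem:dec}.
\item An invariance principle for a fixed realization of $v$. Spatially constant fields show that this needs further hypotheses.
\end{itemize}

\appendix

\section{Proof of the Homogenization Theorem}\label{app:proof}

Replacing $x(t)$ by $x(t/\sigma^2)$ preserves the form of \eqref{e:motion} and Assumption~\ref{ass}, so we take $\sigma=1$. From now on an \emph{interval} is a set $I=[a,a+L)$ with $a\in\Z$ and $|I|=L\in\N=\{1,2,\dots\}$. Let $\cI$ be the family of intervals that meet $[0,\infty)$. A \emph{window} is an interval contained in $[0,\infty)$. The letter $j$ always denotes a nonnegative integer.

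\begin{lemma}\label{lem:dec}
There are independent centered Gaussian fields $g_I$, $I\in\cI$, and numbers $\kappa_L>0$ such that $\sum_Ig_I$ has covariance $R$ at nonnegative times, $g_I(t,\cdot)=0$ for $t\notin I$, and
\begin{equation}\label{e:kappa}
\E|g_I(t,x)|^2\le\frac{2\kappa_{|I|}}{|I|},\qquad \bar\kappa:=\sum_{L\ge1}L\kappa_L<\infty .
\end{equation}
The covariance of $g_I$ is continuous and $\Z^d$--invariant, and $g_{I+1}(\cdot+1,\cdot)$ has the law of $g_I$.
\end{lemma}

\begin{proof}
We have
\[
e^{-\gamma|t-s|}=\iint\one_{(a',b')}(t)\,\one_{(a',b')}(s)\,\gamma^2e^{-\gamma(b'-a')}\,da'\,db'.
\]
For $I=[a,a+L)$ let $\psi_{I,\gamma}(t,s)$ be the part of this integral where $\lfloor a'\rfloor=a$ and $\lceil b'\rceil=a+L$. It is a continuous positive semidefinite kernel that vanishes unless $s,t\in I$. It is bounded by $b_L(\gamma)$, where $b_1=b_2=1$ and $b_L(\gamma)=\gamma^2e^{-\gamma(L-2)}$ for $L\ge3$. Moreover $\sum_LL^2b_L(\gamma)\le C(1+\gamma^{-1})$. Give $g_I$ the covariance $\sum_k\psi_{I,\gamma_k}(t,s)R_k(t-s,x,x')$, and put $\kappa_L=2^{-L}+\frac L2\sum_kb_L(\gamma_k)\|R_k\|$.
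\end{proof}

For $\cJ\subset\cI$ put $v_\cJ=\sum_{I\in\cJ}g_I$ and $\kappa(\cJ)=\sum_{I\in\cJ}\kappa_{|I|}$. Let $P_\cJ$ be the averaged law for $v_\cJ$, so that $P=P_\cI$. Positive constants $C,c$ may change from line to line. They depend only on $d$, the sequence $(\kappa_L)$, and upper bounds for $\tau$ and $|y_0|$.

The theorems follow from four propositions, which are proved in Appendix~\ref{app:props}. The first is a crude bound on
\[
\zeta_j=1+|y(j)|+\sup_{j\le t\le j+1}|x(t)-x(j)| .
\]

\begin{prop}\label{prop:apriori}
There are $C_0,c_0>0$, independent of the initial data, such that for every $\cJ\subset\cI$, every window $W$ and every $u\ge0$,
\[
P_\cJ\Bigl(\sum_{j\in W}\zeta_j>u\Bigr)\le\exp\bigl(C_0|y_0|+C_0|W|-c_0u\bigr).
\]
\end{prop}

Let $X_j=\lfloor x(j)\rfloor\in\Z^d$, the integer part being taken in each coordinate.

\begin{prop}\label{prop:regen}
On an extension $\bP$ of $P$ there are integer times $0\le\varrho_1<\varrho_2<\cdots$ such that the \emph{cycles}
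\[
\Bigl(\varrho_{i+1}-\varrho_i,\ (X_{\varrho_i+j}-X_{\varrho_i})_{j\le\varrho_{i+1}-\varrho_i}\Bigr),\qquad i\ge1,
\]
are i.i.d., with a law that does not depend on the initial data. For each $s$, the cycles that start at or after $s$ are i.i.d.\ with this law and are independent of $\cF_s$. The variables $T=\varrho_2-\varrho_1$ and $\Delta=X_{\varrho_2}-X_{\varrho_1}$ satisfy
\[
\bE T+\bE|\Delta|\le C,\qquad \bP(T=1,\ \Delta=z)>0\quad\text{for all }z\in\{0,1\}^d .
\]
Finally, for $m,\ell\in\N$,
\begin{equation}\label{e:delay}
\bP(\varrho_1\ge m\ell)\le Ce^{-cm}+(m+3)\sum_{L>\ell}L\kappa_L .
\end{equation}
\end{prop}

Define $V=\bE\Delta/\bE T$, $Y=\Delta-VT$ and $D_j=X_j-Vj$. For a window $W=[s,t)$ let
\[
\osc(W)=\max_{s\le j,j'\le t}|D_j-D_{j'}|,
\]
and put $\Theta=\osc([\varrho_1,\varrho_2))$. Thus $\bE Y=0$ and $|Y|\le\Theta$. We measure fluctuations on the time scale $n\in\N$ by $\Gamma(n)$, the least $\Gamma\ge1$ such that
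\begin{equation}\label{e:Gamma}
P(\osc(W)>u)\le\exp\Bigl(1+\frac{|W|}n-\frac u\Gamma\Bigr)\quad\text{for all windows }W\text{ and all }u\ge0 .
\end{equation}
For $b\ge1$ a probability is at most its own $b$-th root. Hence, for $b,G\ge1$,
\begin{equation}\label{e:root}
P(\osc(W)>u)\le e^{b(1+|W|/n)-u/G}\ \text{ for all }W,u\quad\Longrightarrow\quad\Gamma(n)\le bG .
\end{equation}
Since $\osc(W)\le C\sum_{j\in W}\zeta_j$, Proposition~\ref{prop:apriori} gives
\begin{equation}\label{e:linear}
\Gamma(n)\le Cn .
\end{equation}

\begin{prop}\label{prop:cycle}
There is a random integer $H\ge0$ such that $\bP(H=0,\ T+\Theta>u)\le Ce^{-cu}$ and
\[
\bP\Bigl(H=L,\ \frac TL+\frac\Theta{\Gamma(L)}>u\Bigr)\le C\kappa_Le^{-cu}\qquad\text{for all }L\ge1,\ u\ge0.
\]
\end{prop}

\begin{prop}\label{prop:scale}
$\Gamma(n)\le C\sqrt n$ for all $n\in\N$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:homog}]
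Proposition~\ref{prop:apriori} gives
\begin{equation}\label{e:maxzeta}
P\bigl(\max_{j<n}\zeta_j>u\sqrt n\bigr)\le Cne^{-cu\sqrt n}.
\end{equation}
Together with Proposition~\ref{prop:scale} and \eqref{e:Gamma} for $W=[0,n)$, this proves the bound in (iii). Statement (i) follows by the Borel--Cantelli lemma.

By Propositions~\ref{prop:cycle} and \ref{prop:scale},
\[
\bE\Theta^2\le C+C\sum_L\kappa_L\Gamma(L)^2\le C+C\bar\kappa<\infty .
\]
We may therefore define
\begin{equation}\label{e:K}
\cK=\frac{\bE[Y\otimes Y]}{2\,\bE T}.
\end{equation}
This matrix is positive definite, because $Y$ charges every point of $\{0,1\}^d-V$ and these points do not lie in a hyperplane.

The sequence $D_{\varrho_i}-D_{\varrho_1}$ is a random walk whose steps have the law of $Y$, so Donsker's theorem applies to it. Also $\varrho_i/i\to\bE T$ almost surely. Since $\bE\Theta^2<\infty$, the largest oscillation among the first $n$ cycles is $o(\sqrt n)$ in probability. The motion between integer times is negligible by \eqref{e:maxzeta}, and so is the motion before $\varrho_1$. A random time change now gives (ii). Convergence of moments follows from (ii) and the tail bound.

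The limit is unchanged if we discard the cycles that start before a fixed time $s$, and the remaining cycles are independent of $\cF_s$. Hence (ii) holds under any probability measure with a bounded $\cF_s$--measurable density with respect to $P$. By approximation in $L^1(P)$ it holds under every probability measure absolutely continuous with respect to $P$, as does (i). Conditioning on the initial data gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Take $x_0=y_0=0$ and $\tau$ in a bounded set. Lemma~\ref{lem:dec} holds for all $v_n$ with the same $\kappa_L$, so all constants are uniform in $(\tau,n)$. By Propositions~\ref{prop:cycle} and \ref{prop:scale}, the variables $T$ and $\Theta^2$ are uniformly integrable over this family. By \eqref{e:delay}, the laws of $\varrho_1$ are tight.

Take any sequence of parameters and any times $t_i\to\infty$. Pass to a subsequence along which $\bE T$ and $\cK$ converge. The preceding proof applies to this triangular array, using the weak law of large numbers and Lindeberg's form of Donsker's theorem. With the uniform bound (iii), it follows that $\Cov(x(t))/(2t)\to\cK$ uniformly in $(\tau,n)$. By (iii), the mean of $x(t)/t$ also converges uniformly to $V$.

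It remains to show that the first two moments of $x(t)$ are continuous in $(\tau,n)$ for fixed $t$. Realize the $v_n$ as partial sums of one series. For a fixed continuous $Z$, the path \eqref{e:xy} depends continuously on $\tau\ge0$, locally uniformly in time. The covariances are bounded and continuous, so $v_n(s,x(s))$ depends continuously on $(\tau,n)$ in $L^2(ds\otimes\PP\otimes\WW)$. Hence $\cE_t(v_n)$ is continuous in probability. It has mean one, so it is continuous in $L^1$ by Scheff\'e's lemma. The uniform bound (iii) then gives continuity of the moments.
\end{proof}

\section{Proof of Propositions~\ref{prop:apriori}--\ref{prop:scale}}\label{app:props}

We use four lemmas. The first compares the laws $P_\cJ$. The second is the percolation representation. The third controls the effect of a single tilted interval, and the fourth bounds the waiting time for a regeneration. A \emph{path event} is an event in $\cF_t$ for some $t$. Time integrals are restricted to $[0,\infty)$, and we omit the subscript of $\cE_t(b)$ when $b$ vanishes after time $t$.

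\subsection{Changing the field}

For fields $b$ and $g$ put
\[
B^b(t)=Z(t)-\int_0^tb(s,x(s))\,ds,\qquad M_t=\int_0^tg(s,x(s))\cdot dB^b(s).
\]
Then
\begin{equation}\label{e:cocycle}
\cE_t(b+g)=\cE_t(b)\,e^{M_t-\langle M\rangle_t/2}.
\end{equation}
Let $g=v_\cB$ with $\kappa(\cB)<\infty$. Write $\E_g$ for the average over $g$, with $b$ and the path held fixed. By \eqref{e:kappa}, $\E_g\langle M\rangle_t\le2\kappa(\cB)$. The symmetry $g\mapsto-g$ and Jensen's inequality give the basic lower bound
\begin{equation}\label{e:jensen}
\E_g\,e^{M_t-\langle M\rangle_t/2}=\E_g\bigl[\cosh(M_t)\,e^{-\langle M\rangle_t/2}\bigr]\ge e^{-\kappa(\cB)} .
\end{equation}

For a fixed path, $s\mapsto g(s,x(s))$ is a Gaussian element of $L^2([0,t];\R^d)$. Its covariance operator $\mathsf Q$ has trace at most $2\kappa(\cB)$. Its norm is also at most $2\bar\kappa$, because
\[
\langle\mathsf Q\phi,\phi\rangle\le\sum_{I\in\cB}2\kappa_{|I|}\|\phi\one_I\|^2\le2\bar\kappa\|\phi\|^2 .
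\]
Consequently
\begin{equation}\label{e:gauss}
\E_g\,e^{\lambda\langle M\rangle_t}=\det(1-2\lambda\mathsf Q)^{-1/2}\le e^{4\lambda\kappa(\cB)}\qquad\text{if }0\le8\lambda\min\{\bar\kappa,\kappa(\cB)\}\le1 .
\end{equation}

\begin{lemma}\label{lem:change}
For every $\cJ\subset\cI$, the process $\cE_t(v_\cJ)$ is a $\WW$--martingale for almost every realization of the field. If $\cB\subset\cJ$ and $\kappa(\cB)<\infty$, then for every path event $\cA$,
\begin{equation}\label{e:compare}
P_{\cJ\setminus\cB}(\cA)\le e^{\kappa(\cB)}P_\cJ(\cA),\qquad
P_\cJ(\cA)\le e^{6\kappa(\cB)}P_{\cJ\setminus\cB}(\cA)^c .
\end{equation}
\end{lemma}

\begin{proof}
Fix $t$ and let $N=\lceil48\bar\kappa\rceil$. In law, $v_\cB$ is a sum of $N$ independent copies of $N^{-1/2}v_\cB$. Let $g$ be one copy, and let $b$ be an independent field for which $Q=\cE_t(b)\,\PP\otimes\WW$ is a probability measure. Include all fields in the filtration at time zero. Under $Q$, the process $B^b$ is a Brownian motion and $g$ is independent of $(b,Z)$. So \eqref{e:gauss} gives $Q[e^{6\langle M\rangle_t}]\le e^{24\kappa(\cB)/N}$. By Novikov's criterion and \eqref{e:cocycle}, $\cE_t(b+g)$ has mean one. Moreover
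\[
Q\bigl[e^{2M_t-\langle M\rangle_t}\bigr]\le Q\bigl[e^{4M_t-8\langle M\rangle_t}\bigr]^{1/2}\,Q\bigl[e^{6\langle M\rangle_t}\bigr]^{1/2}\le e^{12\kappa(\cB)/N}.
\]
Hence, after $g$ is added, an event $\cA\in\cF_t$ has probability at most $e^{6\kappa(\cB)/N}Q(\cA)^{1/2}$.

Now add the $N$ copies one at a time. First start from $b=0$, with $\cB$ the set of intervals of $\cJ$ that meet $[0,t]$. Then $\kappa(\cB)<\infty$, and we find that $\cE_t(v_\cJ)$ has mean one. This proves the martingale property. Starting instead from $b=v_{\cJ\setminus\cB}$ gives the second inequality, with $c=2^{-N}$. The first follows from \eqref{e:cocycle} and \eqref{e:jensen}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:apriori}]
In this proof the constants do not depend on $y_0$. Let $\xi_j=\sup_{j\le t\le j+1}|Z(t)-Z(j)|$, and let $\cB$ consist of the intervals of $\cJ$ that meet $W=[s,t)$. Then $\kappa(\cB)\le\bar\kappa|W|$, and under $P_{\cJ\setminus\cB}$ the increments of $Z$ in $W$ are Brownian. By \eqref{e:compare},
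\begin{equation}\label{e:xi}
E_\cJ\exp\Bigl(c\sum_{j\in W}\xi_j\Bigr)\le e^{C|W|}.
\end{equation}
Integration by parts in \eqref{e:xy} gives $|y(j+h)|\le e^{-h/\tau}|y(j)|+2\xi_j$ for $0<h\le1$. With $\rho=e^{-1/\tau}<1$, it follows that
\[
|y(s)|\le|y_0|+2\sum_{j<s}\rho^{s-1-j}\xi_j,\qquad
\sum_{j\in W}\zeta_j\le C\Bigl(|W|+|y(s)|+\sum_{j\in W}\xi_j\Bigr).
\]
Convexity and \eqref{e:xi} for unit windows give $E_\cJ e^{c|y(s)|}\le Ce^{c|y_0|}$. The Cauchy--Schwarz and Markov inequalities finish the proof. If $\tau=0$, the terms involving $y$ are absent.
\end{proof}

\subsection{The percolation representation}

Put $p_I=1-e^{-\kappa_{|I|}}$. For a field $b$, take $g=g_I$ in \eqref{e:cocycle} and define
\begin{equation}\label{e:h}
f_I(b)=\E_{g_I}\,e^{M_\infty-\langle M\rangle_\infty/2},\qquad h_I(b)=\frac{f_I(b)-(1-p_I)}{p_I}.
\end{equation}
By \eqref{e:jensen}, $h_I(b)\ge0$. It depends only on the restrictions to $I$ of $b$, of $x$ and of the increments of $Z$. Suppose that $b$ is a typical realization of a finite sum of fields $g_J$, $J\ne I$. By Lemma~\ref{lem:change}, under $\cE(b)\WW$,
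\begin{equation}\label{e:meanone}
h_I(b)\text{ has conditional mean one, given the path before }I .
\end{equation}

Fix $\cJ\subset\cI$, at first finite. Declare each $I\in\cJ$ \emph{open} with probability $p_I$, independently, and \emph{closed} otherwise. Call the configuration $\omega$. Examine the intervals in order of decreasing length, and from left to right among those of equal length. An interval is
\begin{itemize}
\item \emph{kept}, if it meets an earlier active interval;
\item \emph{active}, if it is not kept and is open;
\item \emph{erased}, if it is not kept and is closed.
\end{itemize}
This is the selection rule of the Vitali covering lemma. For $I=[a,a+L)$ put $I^*=[a-L,a+2L)$. The active intervals are disjoint, and every kept interval lies in $I^*$ for some active $I$. Let $b_\omega$ be the sum of the fields of the kept intervals, and put
\begin{equation}\label{e:Pi}
\Pi_\omega=\E\Bigl[\cE(b_\omega)\prod_{I\text{ active}}h_I(b_\omega)\Bigr].
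\end{equation}
By \eqref{e:meanone}, $P^\omega=\Pi_\omega\WW$ is a probability measure.

Call $j$ \emph{free} if it lies in no $I^*$ with $I$ open. In that case no active or kept interval contains $j$, and the selection runs separately on the two sides of $j$. The kept fields on the two sides are independent, so
\begin{equation}\label{e:factor}
\Pi_\omega=\Pi_\omega^-\,\Pi_\omega^+ .
\end{equation}
Here $\Pi^-_\omega$ is $\cF_j$--measurable, and depends on $\omega$ only through the open intervals to the left of $j$. The factor $\Pi^+_\omega$ depends only on the open intervals to the right of $j$, on $(x(j+1),y(j+1))$, and on the later increments of $Z$. It has conditional mean one given $\cF_{j+1}$, and it is unchanged when $x$ is shifted by an element of $\Z^d$. In particular, on $[j,j+1]$ the particle moves as it does under $\WW$.

Now let $\cJ$ be arbitrary. Each integer lies in $I^*$ for exactly $3L$ intervals of length $L$. So almost surely each bounded set meets $I^*$ for only finitely many open $I$. Moreover the indicators of the free times dominate a stationary ergodic sequence of mean
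\[
\theta=e^{-3\bar\kappa}>0,
\]
obtained by letting all intervals of the line take part. Thus the free times have lower density at least $\theta$. We run the selection separately between consecutive free times. We define $P^\omega$ on $\cF_j$, for free $j$, by the density $\Pi^-_\omega$; this involves finitely many intervals and is consistent by \eqref{e:factor}. Let $\bP_\cJ$ be the joint law of $\omega$ and of a path drawn from $P^\omega$, and let $\bP=\bP_\cI$.

\begin{lemma}\label{lem:rep}
Under $\bP_\cJ$ the path has law $P_\cJ$.
\end{lemma}

\begin{proof}
Let $\cJ$ be finite. After $k$ intervals have been examined, let $b_k$ be the sum of the fields of all intervals that are kept or not yet examined. Put
\begin{equation}\label{e:Pik}
\Pi_k=\E\Bigl[\cE(b_k)\prod_{J\text{ active so far}}h_J(b_k)\Bigr].
\end{equation}
Then $\Pi_0$ is the density of $P_\cJ$, and the last $\Pi_k$ is $\Pi_\omega$. Let $I$ be the next interval. If it is kept, then $\Pi_{k+1}=\Pi_k$. Otherwise $b_{k+1}=b_k-g_I$, and $I$ is disjoint from the earlier active intervals $J$. So the factors $h_J(b_k)=h_J(b_{k+1})$ do not involve $g_I$, while
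\[
\E_{g_I}\cE(b_k)=\cE(b_{k+1})\bigl[(1-p_I)+p_Ih_I(b_{k+1})\bigr].
\]
Hence $\Pi_k$ is the average of $\Pi_{k+1}$ over the state of $I$. This proves the lemma for finite $\cJ$. It also shows that $\Pi_k$ is the conditional density of the path given the states of the first $k$ intervals.

In general take finite families $\cJ_n\uparrow\cJ$. For almost every $\omega$, the active and kept intervals to the left of a given free time are eventually the same for $\cJ_n$ as for $\cJ$. Thus $\bP_{\cJ_n}(\cA)\to\bP_\cJ(\cA)$ for path events $\cA$. On the other hand $\cE_t(v_{\cJ_n})\to\cE_t(v_\cJ)$ in probability, and all these variables have mean one. So $P_{\cJ_n}(\cA)\to P_\cJ(\cA)$ by Scheff\'e's lemma.
\end{proof}

\begin{lemma}\label{lem:insert}
For every $I\in\cI$ and every path event $\cA$,
\[
\bP(\cA,\ I\text{ active})\le C\kappa_{|I|}\,P(\cA)^{1/2}.
\]
\end{lemma}

\begin{proof}
Write $\kappa=\kappa_{|I|}$. We may assume that $\kappa$ is below a small absolute constant, since otherwise the claim is trivial. By the approximation just used, it suffices to treat finite families.

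Condition on the states of the intervals examined before $I$, and suppose that $I$ is not kept. Let $b$ be the sum of the fields of the kept intervals and of the intervals examined after $I$. Let $Q$ be the joint law of fields and path with density $\cE(b)\prod_Jh_J(b)$, the product being over the earlier active intervals. By \eqref{e:Pik}, the conditional probability of $\cA$ is $Q(\cA)$ if $I$ is closed, and $Q[h_I(b)\one_\cA]$ if $I$ is open.

We claim that $Q[h_I(b)^2]\le C$. Each $J$ in the product lies to the left or to the right of $I$. Those to the right integrate out by \eqref{e:meanone}, and those to the left depend only on the path before $I$. So $B^b$ is a Brownian motion on $I$ under $Q$. Also $g_I$ is independent of $(b,Z)$. Write $M=M_\infty$ for the integral in \eqref{e:h}. By \eqref{e:gauss} and the inequality $Q[e^{\lambda M}]\le Q[e^{2\lambda^2\langle M\rangle}]^{1/2}$,
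\[
Q\bigl[e^{\langle M\rangle/(8\kappa)}\bigr]\le e^{1/2},\qquad Q\bigl[e^{\pm M/(4\sqrt\kappa)}\bigr]\le e^{1/4}.
\]
With $U=M-\langle M\rangle/2$ we have $|e^U-1-M|\le\langle M\rangle/2+U^2e^{|U|}$. For small $\kappa$, the right side has $L^2(Q)$ norm at most $C\kappa$. Since $\E_{g_I}M=0$, Jensen's inequality gives $\|f_I(b)-1\|_{L^2(Q)}\le C\kappa$. As $h_I=1+(f_I-1)/p_I$, the claim follows.

The conditional probability of $\cA\cap\{I\text{ active}\}$ is therefore at most $Cp_IQ(\cA)^{1/2}$. Moreover $(1-p_I)Q(\cA)$ is at most the conditional probability of $\cA$. Average over the earlier states, using concavity of the square root and Lemma~\ref{lem:rep}.
\end{proof}

\subsection{Regeneration}

Fix $y_*\ge\sqrt\tau$, independent of the initial data, with $c_0y_*\theta/4\ge C_0+1$. By Proposition~\ref{prop:apriori},
\begin{equation}\label{e:fast}
P_\cJ\bigl(\#\{j\in W:|y(j)|>y_*\}>\theta|W|/4\bigr)\le Ce^{-|W|}.
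\end{equation}
Let $S_j=(x(j+1)-X_j,\ y(j+1)/\sqrt\tau)$, and let $\nu$ be the uniform density on $[0,2)^d\times\{|w|\le1\}$. If $\tau=0$, omit the second component in both.

Under $\WW$, given $\cF_j$, the variable $S_j$ has a Gaussian density $\pi_j$ whose mean is bounded by $C(1+|y(j)|)$. Its covariance is nondegenerate and continuous in $\tau>0$, and tends to $\mathrm{diag}(\mathrm{Id},\frac12\mathrm{Id})$ as $\tau\to0$. Hence $\pi_j\ge\delta\nu$ whenever $|y(j)|\le y_*$, with $\delta>0$ uniform for bounded $\tau$.

Adjoin to $\bP_\cJ$ independent uniform variables $U_j$ on $[0,1]$. Call $j$ an \emph{attempt} if it is free and $|y(j)|\le y_*$. Call an attempt a \emph{regeneration time} if $U_j\le\delta\nu(S_j)/\pi_j(S_j)$. By \eqref{e:factor}, given $\omega$, $\cF_j$ and the earlier $U_i$, an attempt succeeds with probability $\delta$. Given success, $S_j$ has law $\nu$.

For a window $W$ and $\ell\in\N$, let $\cN(W,\ell)$ be the event that $W$ contains no regeneration time and meets no $J^*$ with $J$ open and $|J|>\ell$.

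\begin{lemma}\label{lem:gap}
For every $\cJ$ we have $\bP_\cJ(\cN(W,\ell))\le Ce^{-c|W|/\ell}$. If $I^*\cap W=\emptyset$, then
\[
\bP(\cN(W,\ell),\ I\text{ active})\le C\kappa_{|I|}\,e^{-c|W|/\ell}.
\]
\end{lemma}

\begin{proof}
Let $\chi_j$ be the indicator that $j$ lies in no $J^*$ with $J$ open and $|J|\le\ell$. On $\cN(W,\ell)$ one of the following occurs:
\begin{itemize}
\item[(a)] $\sum_{j\in W}\chi_j<\theta|W|/2$;
\item[(b)] the path event in \eqref{e:fast};
\item[(c)] there are at least $\theta|W|/4$ attempts in $W$, and all fail.
\end{itemize}
The $\chi_j$ have mean at least $\theta$, and they are independent within each residue class modulo $3\ell$. H\"older's inequality over the classes and Hoeffding's lemma give
\[
\bE_\cJ\exp\Bigl(-\lambda\sum_{j\in W}(\chi_j-\bE_\cJ\chi_j)\Bigr)\le e^{3\ell\lambda^2|W|/8}.
\]
So (a) has probability at most $e^{-\theta^2|W|/(6\ell)}$. Given $\omega$, event (c) has probability at most $(1-\delta)^{\theta|W|/4}$. With \eqref{e:fast} this proves the first claim.

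For the second, note that an active interval is open. Event (a) is independent of the state of $I$, and the bound on (c) is conditional on $\omega$. Both therefore gain a factor $p_I\le\kappa_{|I|}$. For (b) use Lemma~\ref{lem:insert}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:regen}]
By \eqref{e:fast} for $W=[0,n)$ and the Borel--Cantelli lemma, the attempts have lower density at least $3\theta/4$. Their outcomes are independent Bernoulli variables with mean $\delta$. So the regeneration times $\varrho_1<\varrho_2<\cdots$ have lower density at least $3\delta\theta/4$.

Let $\cG_j$ be generated by $\cF_j$, the $U_i$ with $i<j$, and the states of those $I$ for which $I^*$ starts at or before $j$. Condition on $\cG_j$ and on $j$ being a regeneration time. By \eqref{e:factor}, the states of the remaining intervals still have their product law, and $S_j$ is independent of them with law $\nu$. The path after time $j+1$ is generated from these data by $\Pi^+_\omega$. By the invariances in Lemma~\ref{lem:dec}, the conditional law of $(X_{j+k}-X_j)_{k\ge0}$, together with the later regeneration times and open intervals shifted by $-j$, is one fixed law. It depends neither on $j$, nor on $\cG_j$, nor on the initial data. The earlier cycles are determined by $\cG_j$, so the independence statements follow.

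The strong law gives $\bE T\le4/(3\delta\theta)$. By Proposition~\ref{prop:apriori}, $\limsup n^{-1}\sum_{j<n}\zeta_j\le C$ almost surely, so the strong law also gives $\bE|\Delta|\le C\,\bE T$.

After a regeneration at $j$, the time $j+1$ is free with probability $\exp(-\sum_L\kappa_L)$, and $|y(j+1)|\le y_*$. So $\{T=1\}$ has positive probability and is independent of $S_j$. On this event $\Delta$ is uniform on $\{0,1\}^d$.

Finally, $[0,m\ell)$ meets $I^*$ for at most $m\ell+3L$ intervals of length $L$. A union bound and Lemma~\ref{lem:gap} give \eqref{e:delay}.
\end{proof}

We also call the window $[\varrho_i,\varrho_{i+1})$ a cycle. Both $\varrho_i$ and $\varrho_{i+1}$ are free, so if $I$ is open and $I^*$ meets the cycle, then $I^*$ is contained in it. The \emph{height} of a cycle is the length of its longest open interval, or zero if it has none. By the last proof the cycles, with their heights, are i.i.d. Let $H$ be the height of the first one.

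\begin{proof}[Proof of Proposition~\ref{prop:cycle}]
Fix $L,m\in\N$. Call a cycle \emph{bad} if it has height $L$ and its length and oscillation satisfy $T/L+\Theta/\Gamma(L)>6m+3$. The first open interval of such a cycle, in the order of examination, has length $L$ and is active.

Fix a window $I$ of length $L$. Let $W^-$ and $W^+$ be the intervals of length $mL$ adjacent to $I^*$ on the left and on the right, and let $\widetilde W=(W^-\cup I^*\cup W^+)\cap[0,\infty)$. Suppose that $I$ is the first open interval of a bad cycle. If the cycle is not contained in $\widetilde W$, then one of $W^\pm$ is a window inside the cycle for which $\cN(W^\pm,L)$ occurs. If it is contained in $\widetilde W$, then its length is at most $(2m+3)L$, so $\osc(\widetilde W)>4m\Gamma(L)$. By \eqref{e:Gamma} this last event has probability at most $e^{4-2m}$. Lemmas~\ref{lem:gap} and \ref{lem:insert} now give
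\[
\bP(I\text{ is the first open interval of a bad cycle})\le C\kappa_Le^{-cm}.
\]
Hence the expected number of bad cycles in $[0,n)$ is at most $Cn\kappa_Le^{-cm}$. By the strong law, their number divided by $n$ tends to $\bP(\text{the first cycle is bad})/\bE T$. Fatou's lemma proves the claim for $u\ge9$. For smaller $u$, count in the same way all cycles of height $L$, using only $\bP(I\text{ open})\le\kappa_L$.

If a cycle of height zero starts at $j$, then either $\cN([j+1,j+1+m),1)$ occurs or the cycle is contained in $[j,j+m)$. Since $\Gamma(1)\le C$, the same counting argument gives the bound for $H=0$.
\end{proof}

\subsection{The diffusive bound}

Proposition~\ref{prop:cycle} bounds cycles in terms of $\Gamma$. We now bound $\Gamma$ in terms of cycles. The resulting inequality closes because the tail of the series $\sum_LL\kappa_L$ is small.

\begin{proof}[Proof of Proposition~\ref{prop:scale}]
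For $0<\eta\le1$ let
\[
w(n)=\sqrt n+\eta n,\qquad \Xi=\sup_n\frac{\Gamma(n)}{w(n)} .
\]
By \eqref{e:linear}, $\Xi$ is finite. It suffices to bound it independently of $\eta$. Note that $w(n)/\sqrt n$ is nondecreasing and $w(n)/n$ is nonincreasing.

Let $q\ge3$ be an integer, to be fixed at the end, and choose $L_0\in\N$ with $\sum_{L>L_0}L\kappa_L\le1/q$. The constants in Steps 1--3 do not depend on $\eta$, $q$ or $L_0$. Let $n\ge qL_0$ and $\ell=\lceil n/q\rceil$. Then $w(\ell)\le\sqrt{2/q}\;w(n)$, and
\begin{equation}\label{e:sums}
\sum_{L>\ell}\kappa_L\le\frac1n,\qquad
\sum_{L>\ell}\kappa_Lw(L)\le\frac{w(\ell)}n,\qquad
\sum_{L_0<L\le\ell}\kappa_Lw(L)^2\le\frac{w(\ell)^2}n .
\end{equation}
Put $G=C_1\bigl(\Xi w(\ell)+L_0\sqrt n\bigr)$, where $C_1$ is a large constant.

\medskip\noindent\emph{Step 1: one cycle.}
For $L\le\ell$ we have $G\ge C_1\Gamma(L)$. If $C_1$ is large, Proposition~\ref{prop:cycle} gives $\bE[\Theta^2e^{\Theta/G};H=0]\le C$ and
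\[
\bE[\Theta^2e^{\Theta/G};H=L]\le C\kappa_L\Gamma(L)^2,\qquad 1\le L\le\ell.
\]
It also gives $\bE[\Theta;H=L]\le C\kappa_L\Gamma(L)$ for all $L\ge1$. Use \eqref{e:linear} for $L\le L_0$, and $\Gamma(L)\le\Xi w(L)$ for $L>L_0$. By \eqref{e:sums},
\[
\bE[\Theta^2e^{\Theta/G};H\le\ell]\le CL_0^2+\frac{C\,\Xi^2w(\ell)^2}n\le\frac{CG^2}n,\qquad
\bE[\Theta;H>\ell]\le\frac{C\,\Xi w(\ell)}n\le\frac{CG}n .
\]
Recall that $\bE Y=0$, $|Y|\le\Theta$ and $e^u\le1+u+u^2e^{|u|}$. For $\lambda\in\R^d$ with $|\lambda|=1/G$ we obtain
\begin{equation}\label{e:mgf}
\bE[e^{\lambda\cdot Y};H\le\ell]\le1+\frac{\bE[\Theta;H>\ell]}G+\frac{\bE[\Theta^2e^{\Theta/G};H\le\ell]}{G^2}\le e^{C/n}.
\end{equation}

\medskip\noindent\emph{Step 2: sums of cycles, with the long intervals removed.}
Fix a window $W=[s,t)$. Let $\cB$ be the set of $I\in\cI$ with $|I|>\ell$ and $I^*\cap W\neq\emptyset$, and write $\bP'=\bP_{\cI\setminus\cB}$. By \eqref{e:sums},
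\begin{equation}\label{e:cost}
\kappa(\cB)\le\sum_{L>\ell}(|W|+3L)\kappa_L\le1+\frac{|W|}n .
\end{equation}
Let $j_1<\dots<j_N$ be the regeneration times in $W$.

Suppose that $j,j+k\in W$ with $k\ge1$. Condition on $\cG_j$ and on a regeneration at $j$. Under $\bP$, the next cycle can have length $k$ and height at most $\ell$ only if every $I$ with $|I|>\ell$ and with $I^*$ starting in $\{j+1,\dots,j+k\}$ is closed. This event has probability $\exp(-k\sum_{L>\ell}\kappa_L)\ge e^{-k/n}$. Given this event, the construction up to time $j+k+1$ involves only intervals of length at most $\ell$, and it coincides with the construction under $\bP'$. Hence, under $\bP'$, the conditional probability that the next cycle has length $k$ and centered increment $z$ is at most
\[
e^{k/n}\,\bP(T=k,\ Y=z,\ H\le\ell).
\]
By \eqref{e:mgf} and $T\ge1$, it follows that for a suitable $C$ the sequence
\[
\exp\bigl(\lambda\cdot(D_{j_i}-D_{j_1})-C(j_i-j_1)/n\bigr)\one_{\{i\le N\}},\qquad i\ge1,
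\]
is a nonnegative $\bP'$--supermartingale. Apply the maximal inequality with $\lambda=\pm e_1/G,\dots,\pm e_d/G$. This gives
\begin{equation}\label{e:walk}
\bP'\Bigl(\max_{i\le N}|D_{j_i}-D_{j_1}|>u\Bigr)\le2d\,e^{C|W|/n-cu/G}.
\end{equation}

\medskip\noindent\emph{Step 3: the motion between regenerations.}
The times $j_i$ cut $W$ into pieces, including the two at its ends. Let $\Theta'$ be the largest oscillation over a piece. Then
\begin{equation}\label{e:split}
\osc(W)\le2\Theta'+2\max_{i\le N}|D_{j_i}-D_{j_1}| ,
\end{equation}
where the maximum is zero if $N=0$. Call a window a \emph{grid window} if it starts in $W\cap(s+\ell\Z)$. There are at most $1+|W|/\ell\le qe^{|W|/n}$ such starting points.

Let $m\in\N$. A piece longer than $(m+1)\ell$ contains a grid window $W'\subset W$ of length $m\ell$ with no regeneration time. Under $\bP'$ this is the event $\cN(W',\ell)$, which is controlled by Lemma~\ref{lem:gap}. Any other piece is contained in a grid window of length $(m+2)\ell$. We control the oscillation over such a window by the first inequality in \eqref{e:compare} and by \eqref{e:Gamma} at scale $\ell$. Altogether,
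\[
\bP'(\Theta'>u)\le qe^{|W|/n}\Bigl(Ce^{-cm}+e^{\kappa(\cB)}e^{m+3-u/\Gamma(\ell)}\Bigr).
\]
Choose $m=1+\lfloor u/(2\Gamma(\ell))\rfloor$ and recall that $\Gamma(\ell)\le G$. With \eqref{e:cost}, \eqref{e:walk} and \eqref{e:split} we get
\[
P_{\cI\setminus\cB}(\osc(W)>u)\le Cq\,e^{C|W|/n-cu/G}.
\]
The second inequality in \eqref{e:compare} restores the long intervals:
\begin{equation}\label{e:restored}
P(\osc(W)>u)\le\exp\bigl(C\log q+C|W|/n-cu/G\bigr).
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.}
Estimate \eqref{e:restored} holds for every window. By \eqref{e:root}, for $n\ge qL_0$,
\[
\Gamma(n)\le CG\log q\le C_2\log q\,\Bigl(\frac\Xi{\sqrt q}+L_0\Bigr)w(n),
\]
where $C_2$ does not depend on $\eta$, $q$ or $L_0$. Fix $q$ so that $C_2\log q/\sqrt q\le1/2$. This also fixes $L_0$. For $n<qL_0$, \eqref{e:linear} gives $\Gamma(n)\le CqL_0$. Therefore $\Xi\le\Xi/2+C$, with $C$ independent of $\eta$. Since $\Xi$ is finite, $\Xi\le2C$. Letting $\eta\to0$ proves the proposition.
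\end{proof}

\end{document}
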